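\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Balanced metrics on $\partial\bar\partial$-manifolds with iterated torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popovici conjectured that every compact $\ddb$-manifold carries a balanced metric. We prove this for all manifolds bimeromorphic to an iterated torus fibration over a manifold in Fujiki's class $\mathscr C$. The number of stages and their dimensions are arbitrary. The fibrations need not be locally trivial, polarized or have sections, and a last stage with arbitrary K\"ahler fibres is allowed. For torus towers over a projective base we also prove the strong form of the conjecture, that every Gauduchon class is balanced. The conjecture for general $\ddb$-manifolds is not settled here.
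\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hermitian metric $\omega$ on a compact complex manifold of dimension $n$ is \emph{balanced} if $d\omega^{n-1}=0$, and \emph{Gauduchon} if $\ddb\omega^{n-1}=0$. The manifold is a \emph{$\ddb$-manifold} if every $d$-closed form of pure type which is $d$-, $\partial$- or $\db$-exact is $\ddb$-exact. Being balanced is a metric weakening of the K\"ahler condition, and the $\ddb$-property is a cohomological one. Both hold in Fujiki's class $\mathscr C$ \cite{DGMS,AB93}. The Iwasawa manifold shows that the first does not imply the second. The opposite implication is an open problem.

This paper proves that implication for manifolds built from complex tori. A \emph{torus fibration} is a holomorphic submersion of compact connected complex manifolds whose fibres are complex tori. We do not assume that it is locally trivial, has a section, or carries a closed form which is K\"ahler on the fibres. A \emph{torus tower} over $B$ is a sequence of torus fibrations
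\begin{equation}\label{tower}
Y=Y_m\longrightarrow Y_{m-1}\longrightarrow\cdots\longrightarrow Y_0=B .
\end{equation}
A group \emph{acts on} such a sequence if it acts holomorphically on each term and all the maps are equivariant.

\begin{mthm}\label{main}
Let $Y$ be a torus tower over a manifold $B$ in class $\mathscr C$, and let $Z\to Y$ be a proper holomorphic submersion with connected K\"ahler fibres, possibly the identity. Let a finite group $G$ act on $Z\to Y_m\to\cdots\to Y_0$. If $Z/G$ is bimeromorphic to a $\ddb$-manifold, then $Z$ has a $G$-invariant balanced metric.

In particular, every $\ddb$-manifold bimeromorphic to $Z$, or to $Z/G$ with $G$ acting freely on $Z$, is balanced.
\end{mthm}

This is a case of the first part of the following conjecture.

\begin{conjecture}[Popovici {\cite[\S6]{Pop}}]\label{conj}
Let $X$ be a compact $\ddb$-manifold of dimension $n$. Then
\begin{enumerate}
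\item[$(i)$] $X$ is balanced;
\item[$(ii)$] for every Gauduchon metric $\omega$, the Aeppli class of $\omega^{n-1}$ contains the $(n-1)$-st power of a balanced metric.
\end{enumerate}
\end{conjecture}

Beyond class $\mathscr C$, part $(i)$ is known for small smoothings in conifold transitions \cite{FLY}. Balanced metrics have also been constructed on fibrations over curves \cite{Mic}, on principal torus bundles with primitive curvature \cite{GP,GGP}, and on suspensions of K\"ahler manifolds \cite{FGV}. Each of these three constructions involves a single fibration. Part $(ii)$ is closely related to a conjecture of Fu and Xiao \cite{FX}, and holds for projective manifolds \cite{CRS,WN}.

Iterating fibrations creates a new difficulty. By Michelsohn's criterion, the obstruction to a balanced metric is a positive $(1,1)$-current with zero Aeppli class. Such a current descends one stage, to a positive current which is \emph{pluriharmonic}, that is, $\ddb$-closed. The lower stage is in general not K\"ahler, and nothing forces the new class to have a closed representative, so the $\ddb$-property upstairs does not apply to it. The following structure theorem removes this difficulty. For a finite group $G$ acting on a compact complex manifold $W$, consider the condition
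\begin{equation}\label{star}
\text{every $G$-invariant, $d$-closed, Aeppli-exact $(1,1)$-form on $W$ is $\ddb$-exact.}\tag{$*$}
\end{equation}

\begin{thm}\label{structure}
Let a finite group $G$ act on a torus tower $\pi:Y\to B$ over a compact K\"ahler manifold, and suppose that $Y$ satisfies \eqref{star}. Then every $G$-invariant positive pluriharmonic $(1,1)$-current on $Y$ is Aeppli-cohomologous to
$$
\omega+\pi^*T_0 ,
$$
where $\omega$ is a smooth closed semipositive $(1,1)$-form, $T_0$ is a positive pluriharmonic $(1,1)$-current on $B$, and both are $G$-invariant.
\end{thm}

Only \eqref{star} enters the proofs, and it can be checked on Hodge numbers.

\begin{cor}\label{numerical}
Let $G$ act on $Z\to Y_m\to\cdots\to Y_0$ as in Main Theorem \ref{main}. If $H^{0,1}_{\db}(Z)^G=H^{2,0}_{\db}(Z)^G=0$, then $Z$ is balanced.
\end{cor}

The strong form of the conjecture passes from the base to the tower.

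\begin{cor}\label{cones}
Let $Y$ be a $\ddb$-manifold which is a torus tower over a K\"ahler manifold $B$. If Conjecture \ref{conj}$(ii)$ holds for $B$, for instance if $B$ is projective, then it holds for $Y$.
\end{cor}

These results fall short of the full Conjecture \ref{conj}. The proof averages along smooth torus fibres, and it does not treat singular fibres or other K\"ahler fibres in the intermediate stages.

Several ingredients come from earlier work. The first descent of the current follows Michelsohn \cite{Mic}. Comparing the pluriclosed equation with the Hodge--Riemann relations is familiar for principal torus bundles and nilmanifolds \cite{GGP,FV}. The bigrading of Subsection \ref{hodge} is Deligne's \cite[\S2]{Zuc}. We use Hamilton's maximum principle \cite{Ham}, and apply Bony's \cite{Bon} on the total space of a bundle as Brendle and Schoen do \cite{BS}. The new ingredients are a rigidity statement for non-polarized families of tori (Proposition \ref{rigid}) and an induction which carries a polarized variation of Hodge structure down the tower (Proposition \ref{descent}).

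Section \ref{pre} treats condition \eqref{star}, Hodge bundles and averaging. Section \ref{proof} proves Theorem \ref{structure} and Main Theorem \ref{main}. The corollaries are proved in Section \ref{app}, and Section \ref{examples} gives examples.

\section{Preliminaries}\label{pre}

Manifolds are connected and $G$ is a finite group. Whenever a $G$-invariant linear equation has a solution, we take a $G$-invariant one by averaging. We often omit pullbacks by submersions from the notation.

\subsection{Balanced metrics and condition \eqref{star}}
A $(1,1)$-current is \emph{Aeppli-exact} if it lies in $\operatorname{im}\partial+\operatorname{im}\db$. Bott--Chern and Aeppli cohomology can be computed with forms or with currents, so \eqref{star} also applies to currents. We use two known facts about compact complex manifolds.
\begin{itemize}
\item A manifold is balanced if and only if it carries no nonzero positive Aeppli-exact $(1,1)$-current \cite{Mic}.
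\item Being balanced is a bimeromorphic invariant \cite{AB96}.
\end{itemize}

\begin{lem}\label{ab}
Let $G$ act on a compact complex manifold $W$. Condition \eqref{star} follows from the two conditions
\begin{enumerate}
\item[$(a)$] every $G$-invariant $\partial$-exact holomorphic $2$-form vanishes;
\item[$(b)$] every class in $H^{0,1}_{\db}(W)^G$ contains the conjugate of a closed holomorphic $1$-form.
\end{enumerate}
Both hold if $W/G$ is bimeromorphic to a $\ddb$-manifold $X$.
\end{lem}

\begin{proof}
It suffices to treat a real closed form $\alpha=\db\eta+\partial\bar\eta$, with $\eta$ a $G$-invariant $(1,0)$-form. Since $\partial\alpha=0$, the form $\partial\eta$ is holomorphic, so it vanishes by $(a)$. By $(b)$, $\bar\eta$ is a closed form plus $\db u$. Hence $\alpha=\ddb(u-\bar u)$.

For the last assertion, resolve $W\dashrightarrow X$ to a generically finite map $p:W'\to X$. If $\sigma$ is as in $(a)$, then $p_*\sigma$ is a closed $\partial$-exact holomorphic $2$-form on $X$, so it is zero. On a dense open set $p^*p_*\sigma=(\deg p)\,\sigma$, which gives $(a)$.

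Quotient singularities are rational \cite{Bur}, and $H^{0,1}_{\db}$ is a bimeromorphic invariant of compact manifolds (see \cite[Corollary 1.4]{RYY}). Thus $H^{0,1}_{\db}(W)^G$ has dimension $h^{0,1}(X)$. This is also the dimension of the space of closed holomorphic $1$-forms on $X$. These forms pull back to $G$-invariant closed holomorphic forms on $W$. Their conjugates inject into $H^{0,1}_{\db}(W)^G$, because pluriharmonic functions on $W$ are constant. This gives $(b)$.
\end{proof}

\begin{lem}\label{down}
Let $f:W\to W'$ be an equivariant holomorphic submersion of compact manifolds with connected fibres, and let $W$ satisfy \eqref{star}.
\begin{enumerate}
\item[$(i)$] A $G$-invariant closed $(1,1)$-current on $W'$ with Aeppli-exact pullback is $\ddb$-exact. In particular $W'$ satisfies \eqref{star}.
\item[$(ii)$] Every $G$-invariant closed real $1$-form on $W'$ is cohomologous to one whose local primitives are pluriharmonic.
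\end{enumerate}
\end{lem}

\begin{proof}
In $(i)$ we may assume that the current is a smooth form $\alpha$. Then $f^*\alpha=\ddb u$, and $u$ is constant on the fibres, so it descends. For $(ii)$, let $\lambda$ be the $1$-form. The real form $i\db\lambda^{1,0}$ is closed and Aeppli-exact. Hence $\db(\lambda^{1,0}-\partial u)=0$ for a real function $u$, and $\lambda-du$ is as required.
\end{proof}

\begin{lem}\label{michelsohn}
Let $f:W\to W'$ be a holomorphic submersion of compact manifolds with connected K\"ahler fibres. A positive Aeppli-exact $(1,1)$-current $T$ on $W$ is the pullback of a positive pluriharmonic current on $W'$.
\end{lem}

\begin{proof}
We may assume that the fibres have dimension $d\geq1$. By Kodaira--Spencer stability \cite{KS} and a partition of unity on $W'$, some real $(1,1)$-form $\omega$ on $W$ is K\"ahler on each fibre. If $dV$ is a volume form on $W'$, then $\omega^{d-1}\wedge f^*dV$ is closed, so it pairs to zero with $T$. By positivity the vertical coefficients of $T$ vanish, and then so do the mixed ones. Thus $T=i\sum u_{kl}\,dy_k\wedge d\bar y_l$ for local coordinates $y$ on $W'$.

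Since $\ddb T=0$, the fibrewise Laplacian annihilates each $u_{kl}$. Every test function with zero fibre integrals is the fibrewise Laplacian of a test function. So $u_{kl}$ is pulled back from $W'$.
\end{proof}

\subsection{Hodge bundles}\label{hodge}

\begin{defn}
A \emph{Hodge bundle} on a complex manifold is a flat real vector bundle $(E,D)$ with a smooth complex structure $J$ whose $(-i)$-eigenbundle $E^{0,-1}$ is a holomorphic subbundle of $E_\C$. The $i$-eigenbundle is denoted by $E^{-1,0}$. A \emph{polarization} is a flat, $J$-invariant alternating form $q$ with $q(x,Jx)>0$ for $x\neq0$.
\end{defn}

A form of bidegree $(r,s)$ with values in $E^{k,l}$ has \emph{type} $(r+k,s+l)$. Then $D=D'+D''$, where $D'$ and $D''$ raise the type by $(1,0)$ and $(0,1)$. This makes the $E_\C$-valued forms, and likewise the currents, into a bounded double complex. The types of $1$-forms are $(-1,1)$, $(0,0)$ and $(1,-1)$. A real $1$-form has type $(0,0)$ exactly when it is complex linear.

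A polarization gives the Hermitian metric $\langle u,v\rangle=-iq(u,\bar v)$ on $E^{-1,0}$. Together with the wedge product, it pairs forms of types $(r,s)$ and $(r',s')$ into a scalar form of bidegree $(r+r'+1,s+s'+1)$. Hence
$$
\partial q(u,v)=q(D'u,v)+(-1)^{\deg u}q(u,D'v),
$$
and similarly for $\db$ and $D''$.

Fix a local unitary frame of $E^{-1,0}$. A real form of type $(0,0)$ is $\theta=\vartheta+\bar\vartheta$, where $\vartheta$ is an $E^{-1,0}$-valued $(1,0)$-form, and
$$
\tfrac12q(\theta,\theta)=i\sum\vartheta_k\wedge\bar\vartheta_k\geq0 .
$$
A form of type $(0,1)$ is $a=\alpha+\bar\beta$, where $\alpha$ and $\beta$ are $E^{-1,0}$-valued of bidegrees $(1,1)$ and $(2,0)$, and
\begin{equation}\label{qa}
iq(a,\bar a)=\sum\beta_k\wedge\bar\beta_k-\sum\alpha_k\wedge\bar\alpha_k .
\end{equation}
For $(1,0)$-vectors $v,w$, a $(1,1)$-form $h$ and a $(2,2)$-form $\Psi$, put
$$
h[w]=-ih(w,\bar w),\qquad \Psi[v,w]=-\Psi(v,\bar v,w,\bar w).
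$$
These numbers are nonnegative for positive forms. Expanding \eqref{qa} gives
\begin{equation}\label{plane}
iq(a,\bar a)[v,w]=|\alpha(v,\bar w)|^2+|\alpha(w,\bar v)|^2+|\beta(v,w)|^2-2\re\langle\alpha(v,\bar v),\alpha(w,\bar w)\rangle .
\end{equation}

\begin{lem}\label{chase}
Let $K$ be a conjugation-invariant double subcomplex of the $E_\C$-valued forms or currents which is $D''$-exact.
\begin{enumerate}
\item[$(i)$] In $K$ one has $\ker D'D''=\operatorname{im}D'+\operatorname{im}D''$.
\item[$(ii)$] If $a\in K^{0,1}$ and $D(a+\bar a)=0$, then $a=D''\eta$ for a real $\eta\in K^{0,0}$.
\end{enumerate}
Statement $(i)$ also holds for scalar forms or currents.
\end{lem}

\begin{proof}
The complex $K$ is also $D'$-exact and $D$-exact. For $(i)$ use induction on the first index. If $D'D''x=0$, write $D''x=D'y$. Then $D'D''y=0$, so $y=D'u+D''v$ by induction. Now $x+D'v$ is $D''$-closed, hence $D''$-exact.

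For $(ii)$ write $a+\bar a=D\zeta$ with $\zeta$ real. The $(-1,1)$-part of $\zeta$ is $D''$-closed, so it equals some $D''s$. Take $\eta=\zeta-D(s+\bar s)$.
\end{proof}

\subsection{Averaging along a torus fibration}\label{average}
Let $f:W\to W'$ be a torus fibration of relative dimension $d$. The first real homology groups of the fibres form a Hodge bundle $\Lambda$ on $W'$, which need not be polarizable. Over a small ball $U$, a holomorphic section identifies $f^{-1}(U)$ with $U\times\mathbb R^{2d}/\mathbb Z^{2d}$. The complex structure is the direct sum of that of $U$ and of $J$. Translations by flat sections of $\Lambda$ are holomorphic and do not depend on the chosen section.

We call a form or current \emph{translation-invariant} if it is locally invariant under these translations. It is then a sum of terms $u_I\wedge dx_I$, with $u_I$ defined on $U$ and $x$ the linear coordinates on $\mathbb R^{2d}$. The number $|I|$ is the \emph{vertical degree}, and we indicate it by a subscript. The operators $\partial$ and $\db$ preserve it. So do $D'$ and $D''$ for a Hodge bundle pulled back from $W'$. The component of highest vertical degree does not depend on the chosen section.

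Let $E$ be a polarized Hodge bundle on $W$. On the universal cover of a fibre its period map goes from $\C^d$ to a Siegel space, so it is constant. Thus $J$ is parallel along the fibres, and their monodromy is unitary. Therefore
$$
E=E^{\mathrm{inv}}\oplus E^{\perp}
$$
as polarized Hodge bundles, where $E^{\mathrm{inv}}$ consists of the invariants of the fibre monodromy and is pulled back from $W'$. Let $M$ be the mean over translations on scalar and on $E^{\mathrm{inv}}$-valued forms, and zero on $E^\perp$-valued forms. It extends to currents, and it is a real projector commuting with the differentials and with the bigrading.

\begin{lem}\label{acyclic}
The complex $\ker M$ is $D''$-exact, for forms and for currents. For scalar coefficients it is $\db$-exact.
\end{lem}

\begin{proof}
Filter the complex by the Hodge filtration of $E$ and by the filtration of $\Omega^k_W$ induced by $f^*\Omega^1_{W'}$. Both are preserved by $M$. The graded pieces are sums of Dolbeault complexes of two kinds of bundles. By Dolbeault's theorem it suffices to treat forms. The direct images on $W'$ are fine sheaves, so it also suffices to work over a small ball $U$.

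A bundle coming from $E^\perp$ restricts on each fibre to a sum of nontrivial unitary flat line bundles. These have no cohomology, so all its direct images vanish.

The other bundles are pulled back from $W'$. We have $R^sf_*\mathcal O=\bigwedge^sR^1f_*\mathcal O$, and $R^1f_*\mathcal O$ is generated by the classes of the translation-invariant forms $(dx_k)^{0,1}$. So $M$ is the identity on cohomology, and its kernel is exact.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{A maximum principle for Hodge bundles}
In this subsection $W'$ is a compact complex $G$-manifold satisfying \eqref{star}, and $\Lambda$ is an equivariant Hodge bundle on it of rank $2d$. Fix a $G$-invariant Gauduchon metric \cite{Gau}. Sums over $\xi$ run over a unitary frame of $T^{1,0}W'$. The operator $\Delta u=\sum_\xi\ddb u(\xi,\bar\xi)$ satisfies $\int\Delta u=0$.

Let $h$ be a real $J$-invariant section of $\bigwedge^2\Lambda^*$. The flat connection turns it into a $(1,1)$-form of vertical degree $2$ on the total space of $\Lambda$. Define another such section $Lh$ by
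$$
(Lh)[w]=\sum_\xi(i\ddb h)[\xi,w],\qquad w\in\Lambda^{-1,0},
$$
where $\xi$ is lifted by the flat connection. The operator $L$ has the same principal symbol as $\Delta$, and is compatible with passing to quotient Hodge bundles. Write $D=\nabla+\Theta$, where $\nabla$ preserves $\Lambda^{-1,0}$ and $\Lambda^{0,-1}$, and the tensor $\Theta$ exchanges them.

By Lemma \ref{down}$(ii)$, applied to the connection form of a $G$-invariant volume element, $\det\Lambda^*$ has a positive section $\mu$ which is locally a flat section times the exponential of a pluriharmonic function. For $h>0$ put $p(h)=\log(h^d/\mu)$.

\begin{lem}\label{formula}
\begin{enumerate}
\item[$(i)$] Put $u(w)=h[w]$, a function on the total space of $\Lambda^{-1,0}$. Locally on $W'$ there are real vector fields $X_0,X_1,\dots,X_r$, independent of $h$, such that $X_1,\dots,X_r$ are the $\nabla$-horizontal lifts of a frame and
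\begin{equation}\label{squares}
(Lh)[w]=\Big(\sum_{k\geq1}X_k^2+X_0\Big)u(w)+\sum_\xi h[\Theta_\xi\bar w].
\end{equation}
\item[$(ii)$] If $h>0$, then $\Delta p(h)=\tr_h(Lh)-\sum_\xi|D_\xi h|_h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute the summand $L_\xi$ on a disc with coordinate $t$ and $\xi=\partial_t$. Let $\psi$ be a holomorphic frame, written as a column, of the annihilator of $\Lambda^{0,-1}$. Then
$$
\partial_{\bar t}\psi=0,\qquad \partial_t\psi=A\psi+S\bar\psi ,
$$
and differentiating the second equation gives $A_{\bar t}=-S\bar S$. Write $h=i\psi^TH\bar\psi$ and $K=H_{\bar t}+H\bar A$. We have
$$
\partial_th=i\psi^T(H_t+A^TH)\bar\psi+i\bar\psi^TS^TH\bar\psi,\qquad
\db h=d\bar t\wedge i\psi^TK\bar\psi+dt\wedge i\bar\psi^TS^TH\bar\psi .
$$
Applying $d$ to the last equation shows that $L_\xi h$ has the matrix
\begin{equation}\label{matrix}
K_t+A^TK-S^*S^TH+S^*H^TS .
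\end{equation}

In the coordinates $z=\psi(w)$ we have $u=z^TH\bar z$, and the horizontal lift of $\partial_t$ is $X=\partial_t+(Az)\cdot\partial_z$. The first two terms of \eqref{matrix} give $X\bar Xu$, and the third gives $-(S\bar Sz)\cdot\partial_zu$. The last gives $h[\Theta_\xi\bar w]$, since $\psi(\Theta_\xi\bar w)=-S\bar z$. Take real parts and sum over $\xi$. Replacing coordinate fields by a smooth unitary frame changes only $X_0$. This proves $(i)$.

For $(ii)$ choose $\psi$ so that $H=I$ and $A=0$ at the given point. There \eqref{matrix} has trace
$$
\tr H_{t\bar t}-2\tr(S\bar S)+|S|^2 .
$$
Up to a pluriharmonic function, $p(h)=\log\det H+\log\nu$, where $\nu$ is the ratio of $\prod i\psi_k\wedge\bar\psi_k$ to a flat volume element. Since $\partial_t\log\nu=\tr A$,
$$
p(h)_{t\bar t}=\tr H_{t\bar t}-|H_t|^2-\tr(S\bar S)=\tr_h(L_\xi h)-|H_t|^2-\tfrac12|S-S^T|^2 .
$$
By the formula for $\partial_th$, the last two terms together equal $-|D_\xi h|_h^2$.
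\end{proof}

\begin{prop}\label{rigid}
Let $h$ be a $G$-invariant distributional section with $h\geq0$ and $Lh\leq0$. Then $h$ is flat. In particular it is smooth and $Lh=0$.
\end{prop}

\begin{proof}
Suppose first that $h$ is smooth. By \eqref{squares}, $u\geq0$ satisfies $(\sum X_k^2+X_0)u\leq0$. Bony's maximum principle \cite{Bon} says that the zero set of such a function is invariant under the flows of $X_1,\dots,X_r$. So the kernel of $h$ in $\Lambda^{-1,0}$ is a $\nabla$-parallel subbundle. On this subbundle $X_k^2u=X_0u=0$, and \eqref{squares} gives $h[\Theta_\xi\bar w]=0$. Hence the real kernel of $h$ is a flat $J$-invariant subbundle of $\Lambda$.

If $h\neq0$, pass to the quotient by this subbundle, where $h>0$. Integrating Lemma \ref{formula}$(ii)$ gives $Dh=0$.

In general we use the heat semigroup $e^{sL}$. For a smooth $h\geq0$, the right side of \eqref{squares} is nonnegative at each zero of $u$. This is the null vector condition of the parabolic maximum principle \cite{Ham}, so $e^{sL}$ preserves semipositivity. By approximation it does so for distributions too. For $s>0$ the section $h_s=e^{sL}h$ is smooth, $G$-invariant and semipositive, and $Lh_s=e^{sL}Lh\leq0$. Thus $Dh_s=0$. Let $s\to0$.
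\end{proof}

\subsection{Descending the tower}\label{descending}
We now work in the setting of Theorem \ref{structure}. Every $Y_j$ satisfies \eqref{star} by Lemma \ref{down}.

\begin{defn}\label{level}
A $G$-invariant positive pluriharmonic $(1,1)$-current $T$ on $Y$ has \emph{level $j$} if
\begin{equation}\label{T}
T=\tfrac12q(\theta,\theta)+q(\theta,\gamma)+\tau
\end{equation}
for $G$-equivariant data of the following kind:
\begin{enumerate}
\item[$(i)$] $(E,q)$ is a polarized Hodge bundle on $Y_j$;
\item[$(ii)$] $\theta$ is a smooth real $E$-valued form of type $(0,0)$ on $Y$, which maps the tangent spaces of the fibres of $Y\to Y_j$ onto $E$, and $a=D''\theta$ is pulled back from $Y_j$;
\item[$(iii)$] $\gamma$ is a real $E$-valued current of type $(0,0)$ on $Y_j$, and $\tau$ is a real $(1,1)$-current on $Y_j$.
\end{enumerate}
\end{defn}

Every $T$ has level $m$, with $E=0$. We record three facts about any current of the form \eqref{T}.

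First, take a unitary frame of $E^{-1,0}$ and a coframe of $Y_j$. The forms $\vartheta_k$ and this coframe are independent on $Y$. So $T\geq0$ if and only if the coefficient matrix
\begin{equation}\label{block}
\begin{pmatrix}I&\gamma\\ \gamma^*&\tau\end{pmatrix},
\end{equation}
whose entries are distributions on $Y_j$, is semipositive. In that case $\tau\geq0$.

Second, $\ddb T=0$ if and only if the two equations
\begin{gather}
D'a+D'D''\gamma=0,\label{E1}\\
\ddb\tau+q(a,\bar a)+q(D'a,\gamma)+q(a,D'\gamma)+q(D''\gamma,\bar a)=0\label{E2}
\end{gather}
hold on $Y_j$. Indeed, $\ddb T$ is $q(D'a+D'D''\gamma,\theta)$ plus the left side of \eqref{E2}. Contraction with vectors tangent to the fibres of $Y\to Y_j$ separates the two terms.

Third, let $\eta$ be a smooth, real, $G$-invariant $E$-valued form of type $(0,0)$ on $Y_j$. The \emph{change of gauge}
$$
(\theta,\gamma,\tau)\longmapsto\big(\theta+\eta,\ \gamma-\eta,\ \tau-q(\eta,\gamma)+\tfrac12q(\eta,\eta)\big)
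$$
leaves $T$ unchanged and replaces $a$ by $a+D''\eta$.

\begin{prop}\label{descent}
A current of level $j\geq1$ is Aeppli-cohomologous to the sum of a $G$-invariant smooth closed semipositive form and a current of level $j-1$.
\end{prop}

We prove this in Subsection \ref{proofdescent}, after deducing the two theorems from it.

\begin{proof}[Proof of Theorem \ref{structure}]
By Proposition \ref{descent} we may assume that $T$ has level $0$. Fix a $G$-invariant K\"ahler form $\kappa$ on $B$, and let $b=\dim B$. If $b=0$, then $T=\frac12q(\theta,\theta)$ is closed, so assume $b\geq1$.

For a polarized Hodge bundle on a compact K\"ahler manifold, the Laplacians of $D$, $D'$ and $D''$ are proportional \cite[\S2]{Zuc}. So the harmonic projection preserves types, and Lemma \ref{chase} applies to its kernel. Since $a+\bar a=D\theta$ is closed, a change of gauge makes $a$ harmonic.

The trace $\varphi$ of $a$ with respect to $\kappa$ is then a flat $G$-invariant section of $E^{-1,0}$. The $(1,1)$-form $q(a,\bar\varphi)$ on $B$ is closed, and its pullback to $Y$ is $\db q(\theta,\bar\varphi)$. By Lemma \ref{down} it is $\ddb$-exact. Its integral against $\kappa^{b-1}$ is a nonzero multiple of $\int|\varphi|^2\kappa^b$, so $\varphi=0$.

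If $b=1$, this says that $a=0$. If $b\geq2$, then $a$ is primitive, and \eqref{qa} shows that $iq(a,\bar a)\wedge\kappa^{b-2}$ is a positive multiple of $|a|^2\kappa^b$. Since $Da=0$, equation \eqref{E2} puts $q(a,\bar a)$ in $\operatorname{im}\partial+\operatorname{im}\db$. So again $a=0$.

Now $D'D''\gamma=0$ by \eqref{E1}. Remove the harmonic part of $\gamma$ by a change of gauge, which keeps $a=0$. By Lemma \ref{chase}, $\gamma=D'\chi+D''\bar\chi$ for a distributional section $\chi$ of $E^{-1,0}$. As $D\theta=0$, the current $q(\theta,\gamma)$ is Aeppli-exact and $\frac12q(\theta,\theta)$ is closed. Finally $T_0=\tau$ is positive, and pluriharmonic by \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
We first reduce to a K\"ahler base. Let $B_1\to B$ be a modification with $B_1$ K\"ahler. The $G$-translates of $B\dashrightarrow B_1$ map $B$ bimeromorphically onto a subvariety of $\prod_{g\in G}B_1$, stable under the permutation action of $G$. An equivariant projective resolution of this subvariety is a K\"ahler equivariant modification of $B$. Pulling back the whole sequence replaces $Z$ by a modification. By \cite{AB96} we may therefore assume that $B$ is K\"ahler.

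By Lemma \ref{ab}, $Z$ satisfies \eqref{star}. This is the only consequence of the hypothesis that we use. Let $T$ be a positive Aeppli-exact $(1,1)$-current on $Z$. To prove that it vanishes, we may average it over $G$. By Lemma \ref{michelsohn} it is the pullback of a $G$-invariant positive pluriharmonic current $T_m$ on $Y_m$.

Every Aeppli class on $B$ has a closed representative. By Theorem \ref{structure}, the class of $T_m$ therefore has a closed $G$-invariant representative. Its pullback to $Z$ is Aeppli-exact, so it is $\ddb$-exact by Lemma \ref{down}. Hence $T_m$ is Aeppli-exact on $Y_m$.

Repeat this argument for $Y_m\to Y_{m-1}$, and so on. We find that $T$ is the pullback of a positive Aeppli-exact current on the K\"ahler manifold $B$, so $T=0$. Thus $Z$ is balanced. Averaging the closed positive form of bidegree $(\dim Z-1,\dim Z-1)$ gives a $G$-invariant balanced metric. It descends to $Z/G$ if the action is free, and the last assertion follows from \cite{AB96}.
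\end{proof}

\subsection{Proof of Proposition \ref{descent}}\label{proofdescent}
Let $T$ be as in \eqref{T}. We use the notation of Subsection \ref{average} for $f:Y_j\to Y_{j-1}$, and write $\equiv$ for equality modulo Aeppli-exact currents on $Y$.

\medskip\noindent\emph{Step 1. We may assume that $E$ comes from $Y_{j-1}$ and that $a,\gamma,\tau$ are translation-invariant.}

By Lemmas \ref{chase}$(ii)$ and \ref{acyclic}, a change of gauge gives $a=Ma$. Write $\theta=\theta^{\mathrm{inv}}+\theta^\perp$. Then $D\theta^\perp=0$, so $\omega=\frac12q(\theta^\perp,\theta^\perp)$ is closed and semipositive. Put
$$
T'=\tfrac12q(\theta^{\mathrm{inv}},\theta^{\mathrm{inv}})+q(\theta^{\mathrm{inv}},M\gamma)+M\tau .
$$
In translation-invariant frames its matrix is the mean of a principal submatrix of \eqref{block}, so $T'\geq0$. Applying $M$ to \eqref{E1} and \eqref{E2} shows that $\ddb T'=0$.

By \eqref{E1}, $D'D''(\gamma-M\gamma)=0$. So $\gamma-M\gamma=D'\chi+D''\bar\chi$ for a distributional section $\chi$ of $E^{-1,0}$ with $M\chi=0$. Since $\partial q(\theta,\chi)=q(\bar a,\chi)-q(\theta,D'\chi)$,
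$$
T-T'-\omega=q(\theta,\gamma-M\gamma)+\tau-M\tau\equiv2\re q(\bar a,\chi)+\tau-M\tau .
$$
The right side is a pluriharmonic current on $Y_j$ with mean zero. It is Aeppli-exact by Lemmas \ref{chase}$(i)$ and \ref{acyclic}. We may thus replace $T$ by $T'$.

We now decompose locally by vertical degree:
$$
a=a_2+a_1+a_0,\qquad\gamma=\gamma_1+\gamma_0,\qquad\tau=\tau_2+\tau_1+\tau_0 .
$$

\medskip\noindent\emph{Step 2. The component $a_2$ vanishes.}

We have $D''a=0$, and the part of \eqref{E1} of vertical degree $2$ reads $D'a_2=0$. So $a_2=\alpha+\bar\beta$ is a flat section of $\bigwedge^2\Lambda^*\otimes E_\C$. Its kernel
$$
N=\{x\in\Lambda:\iota_xa_2=0\}
$$
is a flat subbundle. It is $J$-invariant, because $\iota_wa_2$ and $\iota_{\bar w}a_2$ have different types for $w\in\Lambda^{-1,0}$. Suppose that $\Lambda/N\neq0$.

The part of \eqref{E2} of vertical degree $4$ reads $q(a_2,\bar a_2)=0$. By \eqref{plane}, for all $v,w\in\Lambda^{-1,0}$,
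\begin{equation}\label{cone}
2\re\langle\alpha(v,\bar v),\alpha(w,\bar w)\rangle=|\alpha(v,\bar w)|^2+|\alpha(w,\bar v)|^2+|\beta(v,w)|^2 .
\end{equation}
For a section $\varphi$ of $E^{-1,0}$ on $Y_{j-1}$, define a form on $\Lambda/N$ by
$$
h_\varphi=\re q(a_2,\bar\varphi),\qquad\text{that is,}\qquad h_\varphi[w]=\re\langle\alpha(w,\bar w),\varphi\rangle .
$$
Let $\varphi_0=\sum_k\alpha(v_k,\bar v_k)$, where the $v_k$ form a unitary frame for a $G$-invariant metric on $\Lambda^{-1,0}$. By \eqref{cone}, $h_{\varphi_0}$ is positive definite on $\Lambda/N$. We shall deform $\varphi_0$ to a flat section with the same property.

Define an operator $\mathcal L$ on sections of $E^{-1,0}$, with the same principal symbol as $\Delta$, by
$$
\overline{\mathcal L\varphi}=\sum_\xi(D'D''\bar\varphi)(\xi,\bar\xi).
$$
Since $a_2$ is $D'$- and $D''$-closed, $\ddb q(a_2,\bar\varphi)=q(a_2,D'D''\bar\varphi)$. Therefore
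\begin{equation}\label{intertwine}
Lh_\varphi=h_{\mathcal L\varphi}.
\end{equation}
Moreover,
$$
i\ddb|\varphi|^2=2\re q(\varphi,D'D''\bar\varphi)+q\big(D'\varphi,\overline{D'\varphi}\big)-q\big(D''\varphi,\overline{D''\varphi}\big).
$$
The forms $D'\varphi$ and $D''\varphi$ have types $(0,0)$ and $(-1,1)$. So each of the last two summands, with its sign, is a sum of forms $i\zeta\wedge\bar\zeta$ with $\zeta$ of bidegree $(1,0)$. Taking traces gives
\begin{equation}\label{bochner}
\Delta|\varphi|^2=2\re\langle\mathcal L\varphi,\varphi\rangle+|D\varphi|^2 .
\end{equation}

Put $\varphi_s=e^{s\mathcal L}\varphi_0$. By \eqref{bochner}, $(\partial_s-\Delta)|\varphi_s|^2=-|D\varphi_s|^2$. Hence $\varphi_s$ is uniformly bounded and
$$
\int_0^\infty\!\!\int_{Y_{j-1}}|D\varphi_s|^2<\infty .
$$
By \eqref{intertwine}, $h_s=h_{\varphi_s}$ solves $\partial_sh_s=Lh_s$. As long as $h_s>0$, Lemma \ref{formula}$(ii)$ for $\Lambda/N$ gives $(\partial_s-\Delta)p(h_s)\geq0$, so $\min p(h_s)$ does not decrease. Since $h_s$ is bounded above, it stays uniformly positive definite for all $s\geq0$.

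Choose times $s_k$ with $\|D\varphi_{s_k}\|_{L^2}\to0$. By Rellich's theorem a subsequence converges in $L^2$. The limit is a flat $G$-invariant section $\varphi$ with $h_\varphi>0$ on $\Lambda/N$.

Consider the translation-invariant and $G$-invariant current
$$
R=\re q(a+D''\gamma,\bar\varphi)
$$
on $Y_j$. It is closed by \eqref{E1}, and its pullback to $Y$ is $\re\db q(\theta+\gamma,\bar\varphi)$. By Lemma \ref{down}, $R=i\ddb u$. Applying $M$, we may take $u$ to come from $Y_{j-1}$, so $R_2=0$. But $R_2=h_\varphi\neq0$. This contradiction proves $a_2=0$.

\medskip\noindent\emph{Step 3. After a change of gauge, $\gamma_1=0$, $a_1=0$ and $\tau_2$ is flat.}

The component $\gamma_1$ is a distributional section of $\operatorname{Hom}_\C(\Lambda,E)$. By \eqref{E1}, $D'D''\gamma_1=-D'a_1$ is smooth. Taking the horizontal trace gives a system for the coefficients of $\gamma_1$ with principal part $\Delta$. So $\gamma_1$ is smooth.

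A partition of unity on $Y_{j-1}$ gives a smooth, real, translation-invariant form $\eta$ of type $(0,0)$ with $\eta_1=\gamma_1$, which we average over $G$. The change of gauge by $\eta$ makes $\gamma_1=0$ and preserves the conclusions of Steps 1 and 2.

The part of \eqref{E2} of vertical degree $2$ now reads $\ddb\tau_2+q(a_1,\bar a_1)=0$. Put $h=\tau_2\geq0$, and write $a_1=\alpha+\bar\beta$. As $a_1$ has vertical degree $1$, we have $\alpha(w,\bar w)=0$ for vertical $w$. So \eqref{plane} gives
$$
(Lh)[w]=-\sum_\xi\big(|\alpha(\xi,\bar w)|^2+|\alpha(w,\bar\xi)|^2+|\beta(\xi,w)|^2\big)\leq0 .
$$
By Proposition \ref{rigid}, $h$ is flat and $Lh=0$. Hence $a_1=0$. Both $a$ and $\gamma$ now come from $Y_{j-1}$.

\medskip\noindent\emph{Step 4. The current has level $j-1$.}

The flat semipositive form $h$ induces a polarization $\hat q$ on the Hodge bundle $\hat E=\Lambda/\ker h$. Glue the local forms $dx$, projected to $\hat E$, by a partition of unity on $Y_{j-1}$, and average over $G$. This gives a real translation-invariant $\hat E$-valued form $\hat\theta$ of type $(0,0)$ on $Y_j$. Locally $\hat\theta-dx$ comes from $Y_{j-1}$, and hence so does $D\hat\theta$.

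The current $\rho=\tau-\frac12\hat q(\hat\theta,\hat\theta)$ has vertical degree at most $1$. Since $\tau\geq0$, we have $\iota_x\rho=0$ for $x\in\ker h$. So there is a real $\hat E$-valued current $\hat\gamma$ on $Y_{j-1}$ with $\iota_x\rho=\hat q(x,\hat\gamma)$ for all $x\in\Lambda$. It has type $(0,0)$ because $\rho$ has bidegree $(1,1)$. Then $\hat\tau=\rho-\hat q(\hat\theta,\hat\gamma)$ comes from $Y_{j-1}$.

The data
$$
(E\oplus\hat E,\ q\oplus\hat q),\qquad\theta\oplus\hat\theta,\qquad\gamma\oplus\hat\gamma,\qquad\hat\tau
$$
satisfy Definition \ref{level} at level $j-1$. This proves Proposition \ref{descent}. \qed

\section{Applications of Main Theorem \ref{main}}\label{app}

\begin{proof}[Proof of Corollary \ref{numerical}]
The groups $H^{0,1}_{\db}$ and $H^{2,0}_{\db}$ are unchanged by modifications, so we may again assume that $B$ is K\"ahler. Conditions $(a)$ and $(b)$ of Lemma \ref{ab} hold trivially. Thus $Z$ satisfies \eqref{star}, and the proof of Main Theorem \ref{main} applies.
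\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
Let $n=\dim Y\geq2$, and identify the Bott--Chern and Aeppli cohomologies of $Y$. By Main Theorem \ref{main}, the balanced classes form a nonempty open convex cone $\mathcal B\subset H^{n-1,n-1}(Y,\mathbb R)$. Suppose that $\omega$ is a Gauduchon metric with $[\omega^{n-1}]\notin\mathcal B$. Then some nonzero class $c\in H^{1,1}(Y,\mathbb R)$ is nonnegative on $\mathcal B$ and satisfies $c\cdot[\omega^{n-1}]\leq0$.

The class $c$ defines a positive functional on the space of closed real $(n-1,n-1)$-forms, and this space contains a strictly positive form. By the Hahn--Banach theorem the functional extends to a positive $(1,1)$-current $T$. This current is pluriharmonic and has class $c$. By Theorem \ref{structure}, $c$ is the class of a closed semipositive form plus $\pi^*[T_0]$.

The class $[T_0]$ is nonnegative on the balanced classes of $B$, hence by assumption on its Gauduchon classes. By Lamari's duality \cite{Lam}, a closed real $(1,1)$-class with this property contains a closed positive current. So $c$ contains a closed positive current, which is nonzero because $c\neq0$. Then $c\cdot[\omega^{n-1}]>0$, a contradiction.
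\end{proof}

\section{Examples}\label{examples}

Torus towers include the Calabi--Eckmann manifolds, the twistor spaces of hyperk\"ahler tori, and all iterated principal holomorphic torus bundles over K\"ahler manifolds. The class is closed under products and under pullback by holomorphic maps of K\"ahler bases. The group $G$ is included because a finite quotient of a tower can have a $\ddb$-resolution even when the tower is not a $\ddb$-manifold, as happens for the Iwasawa manifold \cite{ASTT}.

Two standard examples show that neither condition in Lemma \ref{ab} can be dropped. In both, Dolbeault cohomology is computed by invariant forms \cite{CFGU}.

\begin{ex}
Let $Y$ be the Kodaira surface with coframe $dz_1$ and $\phi=dz_2-\bar z_1dz_1$. It satisfies $(a)$ by Stokes' theorem, but not $(b)$. It is not balanced, since $i\,dz_1\wedge d\bar z_1=\db(i\phi)$.

The conclusion of Theorem \ref{structure} fails too. The positive pluriharmonic form $i\phi\wedge\bar\phi$ has positive integral on the null-homologous elliptic fibres, so its Aeppli class has no closed representative.
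\end{ex}

\begin{ex}
Let $Y$ be the quotient of $\C^3$ by the transformations
$$
(z_1,z_2,z_3)\longmapsto(z_1+k,\ z_2+l,\ z_3+r-kz_2+\bar kz_1),\qquad k,l,r\in\mathbb Z[i].
$$
It is a principal elliptic bundle over an abelian surface. The form $\phi=dz_3+z_1dz_2-\bar z_1dz_1$ descends to $Y$, and
$$
\partial\phi=dz_1\wedge dz_2,\qquad\db\phi=dz_1\wedge d\bar z_1 .
$$
The group $H^{0,1}_{\db}(Y)$ is spanned by $d\bar z_1$ and $d\bar z_2$, so $(b)$ holds. The first equation shows that $(a)$ fails, and the second that $Y$ is not balanced. In particular, the equality $b_1=2h^{0,1}$ studied in \cite{PU} cannot replace the hypothesis of Main Theorem \ref{main}.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AB93} L. Alessandrini, G. Bassanelli, \emph{Metric properties of manifolds bimeromorphic to compact K\"ahler spaces}, J. Differential Geom. 37 (1993).
\bibitem{AB96} L. Alessandrini, G. Bassanelli, \emph{The class of compact balanced manifolds is invariant under modifications}, Complex Analysis and Geometry (Trento, 1993), Dekker, 1996.
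\bibitem{ASTT} D. Angella, T. Suwa, N. Tardini, A. Tomassini, \emph{Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms}, Complex Manifolds 7 (2020).
\bibitem{Bon} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).
\bibitem{BS} S. Brendle, R. Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008).
\bibitem{Bur} D. Burns, \emph{On rational singularities in dimensions $>2$}, Math. Ann. 211 (1974).
\bibitem{CRS} I. Chiose, R. R\u{a}sdeaconu, I. \c{S}uvaina, \emph{Balanced metrics on uniruled manifolds}, Comm. Anal. Geom. 27 (2019).
\bibitem{CFGU} L. Cordero, M. Fern\'andez, A. Gray, L. Ugarte, \emph{Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. 352 (2000).
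\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
\bibitem{FGV} A. Fino, G. Grantcharov, M. Verbitsky, \emph{Special Hermitian structures on suspensions}, arXiv:2208.12168.
\bibitem{FV} A. Fino, L. Vezzoni, \emph{On the existence of balanced and SKT metrics on nilmanifolds}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{FLY} J. Fu, J. Li, S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi--Yau threefolds}, J. Differential Geom. 90 (2012).
\bibitem{FX} J. Fu, J. Xiao, \emph{Relations between the K\"ahler cone and the balanced cone of a K\"ahler manifold}, Adv. Math. 263 (2014).
\bibitem{Gau} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977).
\bibitem{GP} E. Goldstein, S. Prokushkin, \emph{Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, Comm. Math. Phys. 251 (2004).
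\bibitem{GGP} D. Grantcharov, G. Grantcharov, Y. S. Poon, \emph{Calabi--Yau connections with torsion on toric bundles}, J. Differential Geom. 78 (2008).
\bibitem{Ham} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).
\bibitem{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures III}, Ann. of Math. 71 (1960).
\bibitem{Lam} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).
\bibitem{Mic} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982).
\bibitem{Pop} D. Popovici, \emph{Aeppli cohomology classes associated with Gauduchon metrics on compact complex manifolds}, Bull. Soc. Math. France 143 (2015).
\bibitem{PU} D. Popovici, L. Ugarte, \emph{Compact complex manifolds with small Gauduchon cone}, Proc. London Math. Soc. 116 (2018).
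\bibitem{RYY} S. Rao, S. Yang, X. Yang, \emph{Dolbeault cohomologies of blowing up complex manifolds}, J. Math. Pures Appl. 130 (2019).
\bibitem{WN} D. Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, J. Amer. Math. Soc. 32 (2019).
\bibitem{Zuc} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}

\end{document}
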